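\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\Upsilon}
\newcommand{\m}{\mathsf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\dU}{\mathsf d_\Upsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\EU}{\mathcal E^\Upsilon}
\newcommand{\GU}{\Gamma^\Upsilon}
\newcommand{\D}{\mathscr D}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\SL}{(\mathsf{SL})}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
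\newtheorem{defs}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[Curvature of Poisson configuration spaces]{Curvature of Poisson configuration spaces:\\ three equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be the configuration space over a space $X$, with a mixed Poisson measure and the $L^2$-transportation distance. We show that Bakry--\'Emery gradient estimates pass from $X$ to $\U$ and back, with no Feller or stochastic completeness assumption. A length metric measure space $X$ is $\RCD(K,\infty)$ if and only if $\U$ satisfies the Evolution Variational Inequality $\EVI(K,\infty)$. The Sobolev-to-Lipschitz property holds on $\U$ if and only if it holds on $X$, regardless of curvature. As an application, a conjecture of R\"ockner and Schied is true for mixed Poisson measures over every complete Riemannian manifold, and false in the larger class of measures they considered.
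\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Dello Schiavo and Suzuki \cite{DS22} lifted lower Ricci-curvature bounds from a non-smooth space $X$ to its configuration space. Depending on the statement, they require $X$ to be Feller and stochastically complete, or to have finite dimension, or to satisfy additional curvature bounds. We remove these requirements and prove the converse implications. Precise definitions are in \S\ref{s:back}.

\paragraph{Configuration spaces}
Let $\m$ be the reference measure on $X$, and let $\U$ be the set of locally finite point measures on $X$. Write $\pi_s$ for the Poisson measure with intensity $s\m$, and $\pi=\pi_1$. A \emph{mixed Poisson measure} is $\mu=\int\pi_s\,\lambda(ds)$, where $\lambda$ is a probability on $(0,\infty)$ with finite mean.

\paragraph{Dirichlet form and distance}
A square field $\Gamma$ on $X$, with semigroup $P_t$, lifts to a square field $\GU$ on $(\U,\mu)$, with Dirichlet form $\EU$ and semigroup $T_t$. A distance $\dd$ on $X$ lifts to the extended distance $\dU$, the least $\ell^2$-cost of matching two configurations.

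\subsection{Bakry--\'Emery curvature bounds}
For $c\ge1$ and $K\in\R$, the condition $\BE_c(K,\infty)$ reads
\[
\Gamma(P_tf)\le c\,e^{-2Kt}P_t\Gamma(f),\qquad f\in\D(\E),\quad t>0 .
\]

\begin{Thm}\label{T:BE}
For every diffusion space $X$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ satisfies $\BE_c(K,\infty)$;
\item $(\U,\pi)$ satisfies $\BE_c(K,\infty)$;
\item $(\U,\mu)$ satisfies $\BE_c(K,\infty)$ for every mixed Poisson measure $\mu$.
\end{enumerate}
If $X$ is stochastically complete, $\pi$ in $(b)$ may be replaced by any one mixed Poisson measure.
\end{Thm}

\paragraph{Overview}
Erbar and Huesmann \cite{EH} treated manifolds with $c=1$. In \cite[Thm.~1]{DS22} the equivalence is obtained under the hypothesis $(\mathsf{SCF})$, which consists of stochastic completeness and two Feller properties. We avoid the Feller properties by computing on exponential functions. Stochastic completeness turns out to follow from $\BE_c(K,\infty)$ itself (Prop.~\ref{p:cons}).

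\subsection{The Riemannian curvature-dimension condition}
\begin{Thm}\label{T:EVI}
Let $(X,\dd,\m)$ be a metric measure space, $\mu$ a mixed Poisson measure, and $K\in\R$. Then
\[
X\text{ is }\RCD(K,\infty)\iff X\text{ is a length space and }(\U,\dU,\mu)\text{ satisfies }\EVI(K,\infty).
\]
In this case the gradient flow of the entropy on $\U$ is the heat flow.
\end{Thm}

\paragraph{Overview}
The forward implication is due to \cite{EH} for manifolds, and to \cite[Thm.~2]{DS22} for $\RCD^*(K,N)$ spaces with $N<\infty$. Suzuki \cite{S25} later obtained it for some interacting systems over $\R^n$, by approximation with finite systems. To our knowledge, both the case $N=\infty$ and the converse are new. The converse does not assume infinitesimal Hilbertianity. The length property appears because it is part of the $\EVI$ characterization of $\RCD$ spaces.

The earlier proofs for Poisson measures adapt the action estimates of \cite{AGS15} and need an identification of the Cheeger energy on $\U$. We derive the $\EVI$ directly from the log-Harnack inequality and the integral maximum principle \cite{Gr}. Pairing Hamilton--Jacobi subsolutions with the heat flow in this way is in the spirit of \cite{BGL}. The log-Harnack inequality was lifted to $\U$ by Deng \cite{De}, and it was known to characterize the curvature bound among spaces that are already $\RCD$ \cite{KS}. For the converse we add a large cloud of particles to the Poisson process and rescale.

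\subsection{The Sobolev-to-Lipschitz property}
A space has the property $\SL$ if every function in the form domain with square field at most $1$ has a $1$-Lipschitz representative.

\begin{Thm}\label{T:SL}
Let $X$ be a metric diffusion space and $\mu$ a mixed Poisson measure. Then $X$ satisfies $\SL$ if and only if $(\U,\dU,\mu)$ does. The Lipschitz representatives on $\U$ can be chosen Borel.
\end{Thm}

\paragraph{Overview}
In \cite[\S6]{DS22}, $\SL$ on $\U$ is deduced from heat-flow regularization. This covers weighted manifolds with Ricci curvature bounded below and spaces that are both $\RCD^*(K,N)$ and $\mathsf{CAT}(0)$. See \cite{S23} for the $\mathrm{sine}_\beta$ process. We regularize instead by resampling each particle with a probability that varies slowly in space. This is an inhomogeneous version of the Poisson Mehler operator \cite{LP}. It almost preserves Lipschitz constants, because squared Hellinger distances are subadditive under products.

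\subsection{Applications}
R\"ockner and Schied \cite{RS} work over a complete connected manifold, with measures $\mu$ satisfying their Assumption~1.1. They show that a function with bounded square field in their Sobolev space $\mathcal F$ has a Lipschitz version, provided it has a $\dU$-continuous one. In the remark after their Theorem~1.5, they conjecture that this proviso can be dropped, at least for mixed Poisson measures.

\begin{Thm}\label{T:RS}
\begin{enumerate}[$(i)$]
\item Let $X$ be a complete connected Riemannian manifold, let $\m$ have a smooth positive density, and let $\mu$ be a mixed Poisson measure. Every $u\in\mathcal F$ with $\GU(u)\le1$ has a Borel $1$-Lipschitz version.
\item On $\U(\R)$ there is an average of two Poisson measures satisfying \cite[Assumption~1.1]{RS} for which some $u\in\mathcal F$ with $\GU(u)=0$ has no $\dU$-continuous version. This $u$ lies in the closure of the smooth cylinder functions.
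\end{enumerate}
\end{Thm}

We do not settle the question for Ruelle-type Gibbs measures.

\begin{Cor}\label{C:app}
\begin{enumerate}[$(i)$]
\item If a metric diffusion space satisfies $\SL$, then every bounded vaguely continuous $u\in\D(\EU)$ with $\GU(u)\le1$ is $1$-Lipschitz. That is, the intrinsic distance of $\EU$ is at most $\dU$.
\item If $X$ is $\RCD(K,\infty)$ and $u\in L^\infty(\mu)$, then $T_tu$ has a representative with Lipschitz constant at most $\|u\|_\infty/\sqrt{2I_{2K}(t)}$. Here $I_K(t)=\int_0^te^{Kr}dr$.
\item An infinitesimally Hilbertian $X$ is $\RCD(K,\infty)$ if and only if $(\U,\dU,\pi)$ satisfies $\BE_1(K,\infty)$ and $\SL$.
\end{enumerate}
\end{Cor}

With the opposite inequality from \cite[Thm.~5.2]{DS21}, part $(i)$ removes $(\mathsf{SCF})$ from \cite[Thm.~3]{DS22}. Part $(ii)$ extends \cite[Thm.~7]{DS22} to all $\RCD(K,\infty)$ spaces.

\section{Background}\label{s:back}
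\subsection{Base spaces}
\begin{defs}
A \emph{diffusion space} is a standard Borel space $X$ with a measure $\m$, Borel sets $B_k\uparrow X$ of finite measure, and a Dirichlet form $\E(f,g)=\int\Gamma(f,g)\,d\m$ on $L^2(\m)$ whose square field $\Gamma\colon\D(\E)^2\to L^1(\m)$ obeys the chain rule.
\end{defs}

This includes the topological local diffusion spaces of \cite{DS22}. We use freely the Lipschitz chain rule and locality: $\Gamma(f)=\Gamma(g)$ a.e.\ on $\{f=g\}$ \cite[Ch.~I]{BH}. We put $\Gamma(f+\mathrm{const})=\Gamma(f)$, $\m f=\int f\,d\m$ and $\mathcal D=\D(\E)\cap L^1\cap L^\infty$. The space is \emph{stochastically complete} if $P_t1=1$.

A \emph{metric measure space} is complete and separable, and $\m$ has full support and is finite on bounded sets. We fix $o\in X$, let $B_r$ be the open ball about $o$, and put $g_r=(r-\dd(o,\cdot))_+$.

\begin{defs}
A \emph{metric diffusion space} is a metric measure space and a diffusion space in which every Lipschitz $f$ with bounded support lies in $\D(\E)$ and satisfies $\Gamma(f)\le\mathrm{Lip}(f)^2$. We write $f\in\D_{\rm loc}$ if $f$ is bounded and $\chi f\in\D(\E)$ for all Lipschitz $\chi$ with bounded support.
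\end{defs}

Under $\SL$, every $f\in\D_{\rm loc}$ with $\Gamma(f)\le1$ has a $1$-Lipschitz version: apply $\SL$ to $(f+\|f\|_\infty)\wedge g_r$ and let $r\to\infty$.

\paragraph{Gradient flows}
Let $W$ be the $L^2$-Wasserstein (extended) distance, over $X$ or over $\U$. Let $\Ent$ be the entropy relative to $\m$ or $\mu$, respectively. An \emph{$\EVI_K$ flow from $\nu_0$} is a locally absolutely continuous curve $(\nu_t)_{t>0}$ in $\D(\Ent)$ such that $W(\nu_t,\nu_0)\to0$ as $t\downarrow0$ and
\begin{equation}\label{e:evi}
\tfrac12\tfrac{d^+}{dt}W(\nu_t,\nu)^2+\tfrac K2W(\nu_t,\nu)^2\le\Ent(\nu)-\Ent(\nu_t),\qquad t>0,
\end{equation}
for all $\nu\in\D(\Ent)$ at finite distance from $\nu_0$. The space $\U$ satisfies $\EVI(K,\infty)$ if such a flow exists from every $\nu_0$ at finite distance from $\D(\Ent)$. An $\EVI_K$ flow satisfies
\begin{equation}\label{e:ievi}
\tfrac12e^{Kt}W(\nu_t,\nu)^2-\tfrac12W(\nu_0,\nu)^2\le I_K(t)\big(\Ent(\nu)-\Ent(\nu_t)\big).
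\end{equation}
Conversely, a continuous curve that satisfies \eqref{e:ievi} between any two times is an $\EVI_K$ flow. Flows from a dense set of initial data extend to its closure. See \cite{DaS,AGS14}.

\paragraph{$\RCD$ spaces}
By \cite[Thm.~6.1]{AGMR}, $X$ is $\RCD(K,\infty)$ if and only if it is a length space, $\m B_r\le Ce^{Cr^2}$ for some $C$, and an $\EVI_K$ flow starts from every measure in $\mathscr P_2(X)$. With twice the Cheeger energy as $\E$, such a space is a stochastically complete metric diffusion space satisfying $\SL$ and $\BE_1(K,\infty)$. Its heat kernel $p_t(x,\cdot)$ is defined and satisfies the Chapman--Kolmogorov equation at every point \cite{AGS14,AGMR}. The log-Harnack inequality \cite[Lem.~4.6]{AGS15} says
\begin{equation}\label{e:lh}
\Ent\big(p_t(x,\cdot)\mid p_t(y,\cdot)\big)\le\frac{\dd(x,y)^2}{4I_{2K}(t)},\qquad x,y\in X .
\end{equation}
We often use the variational formula
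\begin{equation}\label{e:gibbs}
\Ent(\nu\mid\mu)=\sup_{\xi\text{ bounded}}\Big(\int\xi\,d\nu-\log\int e^\xi d\mu\Big).
\end{equation}

\subsection{Configuration spaces}
Let $\U$ be the set of integer-valued measures that are finite on each $B_k$. Sums over $x\in\gamma$ count multiplicity, and $f^\star(\gamma)=\sum_{x\in\gamma}f(x)$. Standard facts on Poisson processes are taken from \cite{LP}. The finite measure $\mu'=\int s\,\pi_s\,\lambda(ds)$ is equivalent to $\mu$, and the Mecke formula reads
\begin{equation}\label{e:mecke}
\int\sum_{x\in\gamma}F(\gamma-\delta_x,x)\,d\mu(\gamma)=\iint F(\gamma,x)\,d\m(x)\,d\mu'(\gamma).
\end{equation}

\subsubsection{Dirichlet form}
A \emph{cylinder function} is $u=F(f_1^\star,\dots,f_k^\star)$ with $F\in C_b^\infty$ and $f_i\in\mathcal D$. Its square field is $\GU(u)=\sum_{i,j}\partial_iF\,\partial_jF\,\Gamma(f_i,f_j)^\star$. The form $\EU(u)=\int\GU(u)\,d\mu$ is closable, and its closure is a Dirichlet form with square field $\GU$ obeying the chain rule \cite{MR,DS21}. Put $u_\gamma(x)=u(\gamma+\delta_x)$ and $G_u(\gamma,x)=\Gamma(u_\gamma)(x)$, choosing a jointly Borel version. For cylinder functions,
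\begin{equation}\label{e:sec}
\GU(u)(\gamma)=\sum_{x\in\gamma}G_u(\gamma-\delta_x,x)\qquad\mu\text{-a.e.}
\end{equation}

\begin{rem}
In \cite{DS22} the $f_i$ range over a core of $\E$ that is stable under smooth compositions. The closure is the same, because such a core is dense in $\mathcal D$ for the norm $\E^{1/2}+\|\cdot\|_{L^1}$. Indeed, $f\in\mathcal D$ is approximated in this norm by functions $\psi\circ f$ with $\psi\in C_b^\infty$ vanishing near $0$. Moreover, $f_n\to f$ in $\D(\E)$ implies $\psi\circ f_n\to\psi\circ f$ in this norm.
\end{rem}

\subsubsection{Geometric structure}
Let $X$ be a metric measure space. The vague topology, tested on bounded continuous functions with bounded support, makes $\U$ Polish. The number $\dU(\gamma,\eta)^2$ is the infimum of $\sum_i\dd(x_i,y_i)^2$ over all labelings $\gamma=\sum_i\delta_{x_i}$, $\eta=\sum_i\delta_{y_i}$ by a common index set. This agrees with the definition by couplings \cite{DS21}. A \emph{component} is a class of configurations at finite distance from each other.

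Define $\dd_r(\gamma,\eta)^2$ as the least cost of a partial matching between the points of $\gamma$ and of $\eta$ in $B_r$. A matched pair costs $\dd(x,y)^2$, and an unmatched point costs $g_r(x)^2$. Similar distances appear in \cite{FG,RS,S25}.

\begin{lem}\label{l:dr}
Each $\dd_r$ is a vaguely continuous pseudo-distance, and $\dd_r\uparrow\dU$. If $\dU(\gamma,\eta)<\infty$, an optimal labeling exists.
\end{lem}
\begin{proof}
On $X\cup\{\partial\}$ consider the pseudo-distance equal to $\dd(x,y)\wedge(g_r(x)+g_r(y))$ on $X^2$ and to $g_r(x)$ at $(x,\partial)$. Then $\dd_r$ is its matching distance, once infinitely many copies of $\partial$ are added to each configuration. This gives the triangle inequality, monotonicity in $r$, and $\dd_r\le\dU$.

If $\gamma_n\to\gamma$ vaguely, the points in a slightly larger ball with $\gamma$-null boundary can be labeled so as to converge. Hence $\dd_r(\gamma_n,\gamma)\to0$.

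Suppose $\sup_r\dd_r(\gamma,\eta)=C<\infty$. For large $r$, an optimal partial matching pairs any given point with one of the finitely many points within distance $C$. A diagonal argument gives a bijection of cost at most $C^2$.
\end{proof}

In particular $\dU$ is lower semicontinuous and optimal couplings for $W$ exist. By the Jankov--von Neumann theorem, optimal labelings can be chosen universally measurably.

\begin{lem}\label{l:sigma}
If $\m X=\infty$, there is a Borel function $\sigma\colon\U\to[0,\infty]$ such that $\sigma=s$ $\pi_s$-a.e.\ for every $s>0$. It is constant on components and unchanged by adding finitely many points.
\end{lem}
\begin{proof}
Let $\sigma_r=(g_r^2)^\star/\m(g_r^2)$, and note that $\m(g_r^2)\ge r^2\m B_{r/2}/4$. Under $\pi_s$, the variable $\sigma_r$ has mean $s$ and variance at most $4s/\m B_{r/2}$. Put $\sigma=\limsup_k\sigma_{r_k}$, where $\sum_k1/\m B_{r_k/2}<\infty$. The invariance properties hold because $\sqrt{\sigma_r}$ is $\m(g_r^2)^{-1/2}$-Lipschitz, and one extra point changes $\sigma_r$ by at most $4/\m B_{r/2}$.
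\end{proof}

\section{Semigroups and the Bakry--\'Emery condition}
In this section $X$ is a diffusion space. We prove Theorem~\ref{T:BE}.

\subsection{Stochastic completeness}
\begin{prop}\label{p:cons}
If $X$ satisfies $\BE_c(K,\infty)$, then it is stochastically complete.
\end{prop}
\begin{proof}
Let $g\in L^2\cap L^\infty$, and let $\phi$ be smooth on the range of $g$ with $\phi(0)=0$. Differentiating $s\mapsto P_s\phi(P_{1-s}g)$ against test functions in $L^1\cap L^\infty$ gives
\begin{equation}\label{e:interp}
P_1\phi(g)-\phi(P_1g)=\int_0^1P_s\big[\phi''(P_{1-s}g)\,\Gamma(P_{1-s}g)\big]ds .
\end{equation}
Take $0\le g\le1$ and $\phi(r)=\log(1+Mr)$, so that $\phi''=-\phi'^2$. Put $L=\phi(1)$, $C=ce^{2|K|}$ and $w_s=P_s\phi(P_{1-s}g)$. By the gradient estimate and \eqref{e:interp}, $\int_0^1\Gamma(w_s)\,ds\le CL$. Hence $f=L^{-1}\int_0^1w_s\,ds$ lies in $\D(\E)$, with $0\le f\le1$ and $\Gamma(f)\le C/L$. Applying \eqref{e:interp} to $f$ and the square function, we get
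\[
P_1(f^2)-(P_1f)^2\le2C^2/L .
\]
Since $P_t$ is symmetric and injective, $v>0$ a.e.\ implies $P_tv>0$ a.e. Let $g\uparrow1$ and then $M\to\infty$. Then $f$ tends boundedly to $F=\int_0^1P_s1\,ds>0$, and
\[
0<P_1(F^2)\le(P_1F)^2\le P_11\cdot P_1(F^2).
\]
Thus $P_11=1$, and so $P_t1=1$ for all $t$.
\end{proof}

\subsection{Exponential functions and the heat kernel}
Let $\mathcal N$ be the set of $f\in\mathcal D$ with $-\delta\le f\le0$ for some $\delta<1$. It is stable under $P_t$. As in \cite{AKR,DS22}, put $e_f(\gamma)=\prod_{x\in\gamma}(1+f(x))$, and let $\Exp$ be the span of these cylinder functions. We have $(e_f)_\gamma=e_f(\gamma)(1+f)$. By \eqref{e:mecke} and \eqref{e:sec},
\begin{equation}\label{e:exp}
\langle e_f,e_g\rangle_\mu=\int e^{s\,\m(f+g+fg)}\lambda(ds),\qquad
\EU(e_f,e_g)=\E(f,g)\int s\,e^{s\,\m(f+g+fg)}\lambda(ds).
\end{equation}

\begin{prop}\label{p:semi}
The space $\Exp$ is dense in $\D(\EU)$. If $\mu=\pi$, or if $X$ is stochastically complete, then
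\[
T_te_f=e^{\m f-\m P_tf}\,e_{P_tf},\qquad f\in\mathcal N .
\]
\end{prop}
\begin{proof}
By splitting into positive and negative parts, write a cylinder function as $F(f_1^\star,\dots,f_k^\star)$ with all $f_i\ge0$. After a cut-off we may assume that $F$ has compact support. Then $F(z)=H(e^{-z_1},\dots,e^{-z_k})$ on $[0,\infty)^k$, with $H$ smooth on $[0,1]^k$. Approximating $H$ in $C^1$ by polynomials proves the density.

Let $v_t$ be the claimed value of $T_te_f$. In both cases \eqref{e:exp} gives
\[
\langle v_t,e_g\rangle_\mu=\int e^{s\,\m(f+g+gP_tf)}\lambda(ds),\qquad
\tfrac d{dt}\langle v_t,e_g\rangle_\mu=-\EU(v_t,e_g).
\]
The curve $v_t$ is locally bounded in $\D(\EU)$. By density it is a weak solution of the heat equation with datum $e_f$, and such solutions are unique.
\end{proof}

\begin{rem}[Comparison with \cite{DS22}]
The prefactor equals $1$ under stochastic completeness. It is absent from the formula in \cite[\S3.1]{DS22}, but it is needed in general because $T_t$ preserves integrals.
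\end{rem}

Suppose $X$ is stochastically complete, and let $p_t$ be a Markov kernel representing $P_t$. For $\gamma=\sum_i\delta_{x_i}$, let $h_t(\gamma,\cdot)$ be the law of $\sum_i\delta_{Y_i}$, where the $Y_i$ are independent with laws $p_t(x_i,\cdot)$. The displacement theorem gives $\pi_sh_t=\pi_s$. In particular $h_t(\gamma,\U)=1$ for $\mu$-a.e.\ $\gamma$. Since $h_te_f=e_{P_tf}$, Proposition~\ref{p:semi} shows that $h_t$ represents $T_t$ on $L^1(\mu)$.

\subsection{The gradient estimate}
\begin{proof}[Proof of Theorem~\ref{T:BE}]
Put $\kappa=ce^{-2Kt}$. The implication $(c)\Rightarrow(b)$ is trivial.

$(a)\Rightarrow(c)$. By Proposition~\ref{p:cons}, the kernel $h_t$ is available. Let $u=\sum_ja_je_{f_j}$ and $z=(a_je_{f_j})_j$. Choose a Borel family of nonnegative quadratic forms with $Q_y(\zeta)=\Gamma(\sum_j\zeta_jf_j)(y)$ a.e. Then $G_u(\eta,y)=Q_y(z(\eta))$. By $(a)$ and Jensen's inequality, for a.e.\ $(\gamma,x)$,
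\[
G_{T_tu}(\gamma,x)=\Gamma\Big(P_t\sum_jh_tz_j(\gamma)f_j\Big)(x)
\le\kappa\iint G_u(\eta,y)\,h_t(\gamma,d\eta)\,p_t(x,dy).
\]
By \eqref{e:mecke} we may evaluate this at $(\gamma-\delta_{x_i},x_i)$ and sum over the points $x_i$ of $\gamma$. With $Y=\sum_i\delta_{Y_i}$ as above, \eqref{e:sec} gives
\[
\GU(T_tu)(\gamma)\le\kappa\,\mathbf E\sum_iG_u(Y-\delta_{Y_i},Y_i)=\kappa\,T_t\GU(u)(\gamma).
\]
Both sides are continuous from $\D(\EU)$ to $L^1(\mu)$, so density concludes.

$(b)\Rightarrow(a)$. We allow either case of Proposition~\ref{p:semi}, which also proves the last assertion of the theorem. Differentiate the formula for $T_te_{\eps g}$ at $\eps=0$ in $L^1(\mu)$. By linearity and density, $T_tg^\star=(P_tg)^\star+\mathrm{const}$ for all $g\in L^1(\m)$.

For $f\in\mathcal D$ put $u_\eps=(e_{-\eps f^-}-e_{-\eps f^+})/\eps$. By \eqref{e:mecke}, \eqref{e:sec} and dominated convergence, $\GU(u_\eps)\to\Gamma(f)^\star$ and $\GU(T_tu_\eps)\to\Gamma(P_tf)^\star$ in $L^1(\mu)$. Hence $q=\Gamma(P_tf)-\kappa P_t\Gamma(f)$ satisfies $q^\star\le\mathrm{const}$ $\mu$-a.e., and thus $\pi_s$-a.e.\ for some $s$.

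Suppose $q>\delta>0$ on a set $A$ of finite positive measure. Under $\pi_s$, the count $\gamma(A)$ is unbounded, and $\gamma|_A$ is independent of $(q\one_{A^c})^\star$. So $q^\star$ is unbounded above, a contradiction. Thus $q\le0$, and $(a)$ follows because $\mathcal D$ is dense in $\D(\E)$.
\end{proof}

\section{The Sobolev-to-Lipschitz property}
In this section $X$ is a metric diffusion space. Let $\mathbb L$ be the class of bounded Borel functions $u$ on $\U$ such that, for $\mu$-a.e.\ $\gamma$,
\[
u_\gamma\in\D_{\rm loc}\qquad\text{and}\qquad\sum_{x\in\gamma}G_u(\gamma-\delta_x,x)\le1 .
\]
The main step towards Theorem~\ref{T:SL} is the following.

\begin{prop}\label{p:SL}
If $X$ satisfies $\SL$, every $u\in\mathbb L$ has a Borel $1$-Lipschitz $\mu$-version.
\end{prop}

\subsection{Sections and finite products}
\begin{lem}\label{l:sec}
If $u\in\D(\EU)$ is bounded, then $u_\gamma\in\D_{\rm loc}$ for a.e.\ $\gamma$, and \eqref{e:sec} holds.
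\end{lem}
\begin{proof}
Choose uniformly bounded cylinder functions $u_k\to u$ a.e.\ with $\sum_k\EU(u_{k+1}-u_k)^{1/2}<\infty$. By \eqref{e:mecke} and \eqref{e:sec}, for a.e.\ $\gamma$ the sections $(u_k)_\gamma$ are $\E$-Cauchy and tend to $u_\gamma$ $\m$-a.e. So $\chi(u_k)_\gamma\to\chi u_\gamma$ in $\D(\E)$ for every Lipschitz $\chi$ with bounded support. It follows that $G_{u_k}\to G_u$ in $L^1(\mu'\otimes\m)$, and \eqref{e:sec} passes to the limit.
\end{proof}

We use the theorem of Ariyoshi and Hino \cite[Thm.~2.7]{AH}. Call an increasing sequence of sets $F_k$ a \emph{nest} if each $\one_{F_k}$ is dominated by an element of $\D(\E)$, and the elements vanishing outside some $F_k$ are dense in $\D(\E)$. On any diffusion space, for sets $A,B$ of finite positive measure,
\begin{equation}\label{e:AH}
\lim_{t\downarrow0}4t\log\langle\one_A,P_t\one_B\rangle=-D(A,B)^2,\qquad
D(A,B)=\sup_f\Big(\operatorname*{ess\,inf}_Bf-\operatorname*{ess\,sup}_Af\Big).
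\end{equation}
Here $f$ ranges over the bounded functions with $\Gamma(f)\le1$ that agree with an element of $\D(\E)$ on each set of a fixed nest. On $X$, the balls form a nest.

Give $X^n$ the $\ell^2$-product distance, and let $\Gamma_i$ be $\Gamma$ acting on the $i$-th variable. The next lemma is close to the tensorization theorem of \cite{DS23}. The idea of using \eqref{e:AH} on products is taken from \cite{DS22}.

\begin{lem}\label{l:tens}
Let $X$ satisfy $\SL$, and let $U\ge0$ be bounded and Borel on $X^n$. Suppose that almost all one-variable sections of $U$ lie in $\D_{\rm loc}$ and that $\sum_i\Gamma_i(U)\le1$ a.e. Then $U$ has a $1$-Lipschitz version.
\end{lem}
\begin{proof}
Changing one variable at a time gives $|U(x)-U(y)|\le\sum_i\dd(x_i,y_i)$ for a.e.\ pair $(x,y)$. By Fubini's theorem and full support, this holds for all $x,y$ in a set of full measure. So we may assume $U$ continuous.

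The form of $P_t^{\otimes n}$ has square field $\sum_i\Gamma_i$. Its domain consists of the $L^2$ functions with sections in $\D(\E)$ and integrable square field \cite[Ch.~V]{BH}. For every $R$ it contains $U\wedge\big(R-(\sum_i\dd(o,x_i)^2)^{1/2}\big)_+$, whose square field is at most $1$.

Let $A=\prod_iA_i$ and $B=\prod_iB_i'$ be products of balls, and take $R$ large. Apply \eqref{e:AH} on $X^n$ and on each factor, and then use $\SL$:
\[
\Big(\inf_BU-\sup_AU\Big)_+^2\le D(A,B)^2=\sum_iD(A_i,B_i')^2\le\sum_i\sup_{A_i\times B_i'}\dd^2 .
\]
Shrinking the balls to points concludes the proof.
\end{proof}

\subsection{Regularization by thinning}
\begin{proof}[Proof of Proposition~\ref{p:SL}]
We may assume $0\le u\le M$. Let $S$ be a Borel set with $\lambda S=1$ such that, for $s\in S$, the two conditions defining $\mathbb L$ hold $\pi_s$-a.e. Fix $s\in S$, and put
\[
\theta_k=\min\big\{(2\dd(o,\cdot)/k-2)_+,\ \arccos0\big\},\qquad\chi_k=\cos^2\theta_k .
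\]
Then $\theta_k$ is $2/k$-Lipschitz, $\chi_k=1$ on $B_k$, and $\chi_k=0$ outside $B_{2k}$.

\paragraph{Step 1: finitely many particles}
By the iterated Mecke formula, for $\pi_s$-a.e.\ $\zeta$ the function $x\mapsto u(\zeta+\sum_{i\le n}\delta_{x_i})$ satisfies the hypotheses of Lemma~\ref{l:tens}. Now let $\zeta$ be Poisson with intensity $s(1-\chi_k)\m$. Its law is absolutely continuous with respect to $\pi_s$. Therefore
\[
V_n(x)=\mathbf E\,u\Big(\zeta+\sum_{i\le n}\delta_{x_i}\Big)
\]
satisfies the $1$-Lipschitz inequality for a.e.\ pair of points of $X^n$, and so has a $1$-Lipschitz version. This version is symmetric. It is the limit of the averages of $V_n$ over small balls, so it is Borel in $(s,x)$. Taking all $n\ge0$, we obtain a $1$-Lipschitz function $V$ on finite configurations, with $0\le V\le M$.

\paragraph{Step 2: the Lipschitz bound}
For $\gamma=\sum_i\delta_{x_i}$ put
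\[
u_k^s(\gamma)=\mathbf E\,V\Big(\sum_i\epsilon_i\delta_{x_i}\Big),
\]
where the $\epsilon_i$ are independent Bernoulli variables with means $\chi_k(x_i)$. Let $\eta=\sum_i\delta_{y_i}$ have Bernoulli variables $\epsilon_i'$, and put $\ell^2=\sum_i\dd(x_i,y_i)^2$. The laws of $\epsilon$ and $\epsilon'$ have Hellinger affinity $a=\prod_i\cos(\theta_k(x_i)-\theta_k(y_i))$. So their total variation distance is at most
\[
\sqrt{1-a^2}\le\Big(\sum_i\sin^2\big(\theta_k(x_i)-\theta_k(y_i)\big)\Big)^{1/2}\le\frac{2\ell}k .
\]
Moving the points with $\epsilon$ fixed changes $V$ by at most $\ell$. Replacing $\epsilon$ by $\epsilon'$ then changes the expectation by at most $2M\ell/k$. Hence $u_k^s$ is $(1+2M/k)$-Lipschitz on all of $\U$.

\paragraph{Step 3: convergence}
Let $R_kv(\gamma)=\mathbf E\,v(\zeta+\sum_i\epsilon_i\delta_{x_i})$, with $\zeta$ and $\epsilon$ independent. The thinned configuration is Poisson with intensity $s\chi_k\m$ under $\pi_s$. So $u_k^s=R_ku$ $\pi_s$-a.e., and the Markov operator $R_k$ preserves $\pi_s$. It fixes every function of $\gamma|_{B_k}$, and such functions, as $k$ varies, are dense in $L^1(\pi_s)$. Thus $u_k^s\to u$ in $L^1(\pi_s)$.

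If $\m X=\infty$, put $u_k(\gamma)=u_k^{\sigma(\gamma)}(\gamma)$ on $\{\sigma\in S\}$ and $u_k=0$ elsewhere. By Lemma~\ref{l:sigma}, $u_k$ is $(1+2M/k)$-Lipschitz and $u_k\to u$ in $L^1(\mu)$. If $\m X<\infty$, then $\mu$ is equivalent to each $\pi_s$, and we put $u_k=u_k^s$ for one $s\in S$. In both cases, the upper limit along an a.e.\ convergent subsequence is the required version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SL}]
Let $X$ satisfy $\SL$, and let $\GU(u)\le1$. By Lemma~\ref{l:sec}, the truncations of $u$ lie in $\mathbb L$. Take the upper limit of their Lipschitz versions. It is infinite only on a null Borel union of components, where we replace it by $0$.

Conversely, let $\U$ satisfy $\SL$, and let $f\in\D(\E)$ have $\Gamma(f)\le1$. Put $q=(f+L)_+\wedge g_r\in\mathcal D$. Choose $F\in C_b^\infty$ with $F(\tau)=\sqrt{\tau+\eps}$ on $[0,\|q\|_\infty^2]$ and $|F'(\tau)|\le\frac12(\tau+\eps)^{-1/2}$ for $\tau\ge0$. Then $u=F((q^2)^\star)$ has $\GU(u)\le1$, so it is $1$-Lipschitz on a set $\Omega$ of full measure.

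By \eqref{e:mecke} there is $\gamma$ with $\gamma(B_r)=0$ and $\gamma+\delta_x\in\Omega$ for a.e.\ $x$. Hence $u_\gamma=\sqrt{q^2+\eps}$ is $1$-Lipschitz on a set of full measure. Let $\eps\to0$, $r\to\infty$ and $L\to\infty$ along sequences.
\end{proof}

\section{The Evolution Variational Inequality}
\subsection{From the base space to the configuration space}
Let $X$ be $\RCD(K,\infty)$, and build $h_t$ from the everywhere defined heat kernel. Put $H_t\nu=\int h_t(\gamma,\cdot)\,d\nu(\gamma)$. The forward implication of Theorem~\ref{T:EVI} rests on the following estimate.

\begin{prop}\label{p:step}
Let $\nu\in\D(\Ent)$, $W(\nu_0,\nu)<\infty$ and $t>0$. Then $H_t\nu_0$ is a probability on $\U$, and
\begin{equation}\label{e:step}
\frac{W(H_t\nu_0,\nu)^2}{2t}+\Ent(H_t\nu_0)\le\frac{W(\nu_0,\nu)^2}{2I_{2K}(t)}+\Ent(\nu).
\end{equation}
\end{prop}

We first prove two lemmas.

\begin{lem}\label{l:lh}
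The set $\Theta_t=\{\gamma:h_t(\gamma,\U)=1\}$ has full measure and is a union of components. On it,
\[
\Ent\big(h_t(\gamma,\cdot)\mid h_t(\eta,\cdot)\big)\le\frac{\dU(\gamma,\eta)^2}{4I_{2K}(t)} .
\]
\end{lem}
\begin{proof}
Let $\dU(\gamma,\eta)<\infty$, and take an optimal labeling. By \eqref{e:lh} and additivity of entropy, the bound holds for $\bigotimes_ip_t(x_i,\cdot)$ relative to $\bigotimes_ip_t(y_i,\cdot)$. In particular the first product is absolutely continuous with respect to the second, so $\eta\in\Theta_t$ implies $\gamma\in\Theta_t$. Forgetting the labels does not increase entropy.
\end{proof}

\begin{lem}\label{l:rad}
For $\eta\in\U$, the function $u=\dd_r(\cdot,\eta)\wedge r$ lies in $\D(\EU)$ and satisfies $\GU(u)\le1$.
\end{lem}
\begin{proof}
The functions $Du(\gamma)=u_\gamma-u(\gamma)$ are $1$-Lipschitz and vanish outside $B_r$. So they are bounded in $\D(\E)$. Hence $b(v)=\int\E(Du(\gamma),v_\gamma)\,d\mu'(\gamma)$ satisfies $|b(v)|\le C\,\EU(v)^{1/2}$ for $v\in\Exp$.

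Let $f\in\mathcal N$ and $q=P_{t+\delta}f-P_tf$. Since $\m q=0$, formula \eqref{e:mecke} gives
\[
\langle u,e_{P_{t+\delta}f}-e_{P_tf}\rangle_\mu=\int_0^1\!\!\int e_{P_tf+\tau q}(\gamma)\,\langle Du(\gamma),q\rangle_\m\,d\mu'(\gamma)\,d\tau .
\]
Dividing by $\delta\to0$, we get $\frac d{dt}\langle u,T_tv\rangle_\mu=-b(T_tv)$ for $v\in\Exp$. Thus $|\langle u,v-T_tv\rangle_\mu|\le Ct\,\EU(v)^{1/2}$, and this extends to $v\in\D(\EU)$ by density. Take $v=T_{2\delta}u$, divide by $t$, and let $t\to0$. We obtain $\EU(T_\delta u)\le C\,\EU(T_\delta u)^{1/2}$ for all $\delta>0$, so $u\in\D(\EU)$.

On configurations with $n$ points in $B_r$, the function $\dd_r(\cdot,\eta)$ is a minimum of finitely many functions $(\mathrm{const}+\sum_{i\le n}\phi_i(x_i)^2)^{1/2}$. Here the constant is nonnegative and each $\phi_i$ is $1$-Lipschitz. Locality and the chain rule give $\sum_i\Gamma_i(u)\le1$ a.e., and points outside $B_r$ contribute nothing. Lemma~\ref{l:sec} concludes.
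\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
By Lemma~\ref{l:lh}, $\nu_0$ is concentrated on $\Theta_t$.

\paragraph{Step 1: subsolutions}
Fix $r,\eps>0$ and put $\varrho=\dd_r\wedge r$. Let $\phi,\psi\in C_b(\U)$ satisfy $\psi(\gamma)-\phi(\eta)\le\varrho(\gamma,\eta)^2/(2+2\eps)$. Given a dense sequence $(\eta_j)$ in $\U$, define
\[
a_s=\min_{j\le k}\Big(\phi(\eta_j)+\frac{\varrho(\cdot,\eta_j)^2}{2(s+\eps)}\Big),\qquad s\in[0,1].
\]
These functions are bounded, uniformly Lipschitz in $s$, and belong to $\D(\EU)$. By Lemma~\ref{l:rad} and locality,
\begin{equation}\label{e:HJ}
\partial_sa_s+\tfrac12\GU(a_s)\le0\qquad\text{a.e.}
\end{equation}
We have $a_1\ge\psi$. As $k\to\infty$, $a_0$ decreases to a limit that is at most $\phi$. Apply Kantorovich duality to the bounded continuous cost $\varrho^2$, and let $\eps\to0$ and $r\to\infty$, using Lemma~\ref{l:dr}. This gives
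\begin{equation}\label{e:dual}
\tfrac12W(H_t\nu_0,\nu)^2\le\sup_a\Big(\int a_1\,d\nu-\int a_0\,dH_t\nu_0\Big),
\end{equation}
where the supremum is over all the families just constructed.

\paragraph{Step 2: the integral maximum principle}
Fix such a family and a bounded Borel function $\xi$. Put $w=\exp(\xi/2-a_0/2t)$ and $w_s=T_{ts}w$. For a.e.\ $s$,
\begin{align*}
\frac d{ds}\int e^{a_s/t}w_s^2\,d\mu
&=\int e^{a_s/t}\Big(\frac{\partial_sa_s}t\,w_s^2-2t\,\GU(w_s)-2w_s\GU(a_s,w_s)\Big)d\mu\\
&\le\frac1t\int e^{a_s/t}w_s^2\Big(\partial_sa_s+\tfrac12\GU(a_s)\Big)d\mu\le0 .
\end{align*}
So $\int e^{a_1/t}(h_tw)^2d\mu\le\int e^\xi d\mu$. By \eqref{e:gibbs},
\[
\frac1t\int a_1\,d\nu+2\int\log h_tw\,d\nu\le\Ent(\nu)+\log\int e^\xi d\mu .
\]

\paragraph{Step 3: the log-Harnack inequality}
Lemma~\ref{l:lh} and \eqref{e:gibbs} give
\[
h_t(\log w)(\gamma)\le\log h_tw(\eta)+\frac{\dU(\gamma,\eta)^2}{4I_{2K}(t)}
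\]
on $\Theta_t$. Integrate this against an optimal coupling of $\nu_0$ and $\nu$, and insert the result in Step~2:
\[
\frac1t\Big(\int a_1\,d\nu-\int a_0\,dH_t\nu_0\Big)+\int\xi\,dH_t\nu_0-\log\int e^\xi d\mu\le\Ent(\nu)+\frac{W(\nu_0,\nu)^2}{2I_{2K}(t)} .
\]
Taking suprema over $a$ and $\xi$ yields \eqref{e:step}.
\end{proof}

The next lemma was proved in \cite{EH,DS22} using lower bounds on the volume of small balls. No such bound is needed.

\begin{lem}\label{l:clos}
Every $\nu_0$ at finite distance from $\D(\Ent)$ lies in its $W$-closure.
\end{lem}
\begin{proof}
Let $\nu\in\D(\Ent)$ with $W(\nu_0,\nu)<\infty$. Let $\gamma=\sum_i\delta_{x_i}$ and $\eta=\sum_i\delta_{y_i}$ be optimally coupled and labeled, with laws $\nu_0$ and $\nu$. Build $\gamma'$ from $\eta$ as follows. Replace each $y_i\in B_r$ by an independent $\m$-uniform point of the ball about $x_i$ with radius $\eps/\eta(B_r)$. Then
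\[
\mathbf E\,\dU(\gamma,\gamma')^2\le\eps^2+\mathbf E\sum_{y_i\notin B_r}\dd(x_i,y_i)^2 ,
\]
which is small for small $\eps$ and large $r$.

The law of $\eta|_{B_r^c}$ is absolutely continuous with respect to $\mu$. By the iterated Mecke formula, adding finitely many points with absolutely continuous conditional law preserves this. So $\gamma'$ has a law $\rho\mu$.

Put $\gamma''=\gamma'$ if $\rho(\gamma')\le M$, and $\gamma''=\eta$ otherwise. The law of $\gamma''$ is at most $M\mu+\nu$, so it has finite entropy. Finally, $\mathbf E\,\dU(\gamma',\gamma'')^2\to0$ as $M\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EVI}, forward implication]
Put $\nu_t=H_t\nu_0$. By Proposition~\ref{p:step}, $\nu_t\in\D(\Ent)$ for $t>0$, and $\nu_{t+\delta}=H_\delta\nu_t$ by Chapman--Kolmogorov. Apply \eqref{e:step} with both measures equal to $\nu_t$:
\[
W(\nu_{t+\delta},\nu_t)^2\le2\delta\big(\Ent(\nu_t)-\Ent(\nu_{t+\delta})\big).
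\]
So the entropy is non-increasing and the curve is locally in $AC^2$. Next apply \eqref{e:step} from $\nu_t$ with time $\delta$. Since $\delta/I_{2K}(\delta)=1-K\delta+O(\delta^2)$ and the entropy is lower semicontinuous, letting $\delta\to0$ gives \eqref{e:evi}.

Finally, $\Ent\ge0$ and \eqref{e:step} give $\limsup_{t\downarrow0}W(\nu_t,\nu_0)\le2W(\nu_0,\nu)$ for all $\nu\in\D(\Ent)$. By Lemma~\ref{l:clos}, this upper limit is zero.
\end{proof}

\subsection{From the configuration space to the base space}
Let $X$ be a length metric measure space such that $\U$ satisfies $\EVI(K,\infty)$. If $\m X<\infty$, the one-point configurations form a component isometric to $X$, on which $\mu$ is a positive multiple of $\m$. The conclusion is then immediate, so we assume $\m X=\infty$.

After rescaling $\m$, we may assume $1\in\operatorname{supp}\lambda$. For real $N\ge1$, choose intervals $J_N=[a_N,b_N]\subset[\frac12,2]$ containing $1$ and shrinking to $\{1\}$ so slowly that $\log\lambda J_N=o(N)$. For $\beta=\rho\m\in\mathscr P_2(X)$, let $M_\beta^N$ be the law of a Poisson process with random intensity $s\m+N\beta$, where $s$ has law $\lambda(\cdot\mid J_N)$. Let $\Lambda_\nu=\int\gamma\,d\nu(\gamma)$ denote the intensity measure of $\nu$.

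\begin{lem}\label{l:res}
With $a=a_N$ and $b=b_N$, the following hold.
\begin{enumerate}[$(i)$]
\item $W(M^N_\alpha,M^N_\beta)^2\le N\,W(\alpha,\beta)^2$.
\item $\Ent(M_\beta^N)\le-\log\lambda J_N+\int\big[(a+N\rho)\log(1+N\rho/a)-N\rho\big]d\m$. If $\rho\log\rho\in L^1(\m)$, this is at most $N(\log N-1+\Ent(\beta)+o(1))$.
\item Let $\nu\in\D(\Ent)$ and $W(\nu,M_\beta^N)<\infty$. There is $\alpha\in\mathscr P_2(X)$ with $N\alpha\le\Lambda_\nu$ and $N\,W(\alpha,\beta)^2\le W(\nu,M^N_\beta)^2$. For bounded $f\ge0$ with bounded support,
\begin{equation}\label{e:low}
\Ent(\nu)\ge N\int f\,d\alpha-b\,\m(e^f-1).
\end{equation}
If $\m B_r\le Ce^{Cr^2}$ for all $r$, then $\Ent(\nu)\ge N(\log(N/b)-1+\Ent(\alpha))$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Use the same background process of intensity $s\m$ for both laws. Add a Poisson process of pairs whose intensity is $N$ times an optimal plan.

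$(ii)$ The entropy of the Poisson law with intensity $s\m+N\beta$ relative to $\pi_s$ is the displayed integral with $s$ in place of $a$. It decreases in $s$. The bound follows from the chain rule for entropy. Divided by $N$, the integral equals
\[
\log\frac Na-1+\int\rho\log\Big(\rho+\frac aN\Big)d\m+\int\frac aN\log\Big(1+\frac{N\rho}a\Big)d\m .
\]
The first integral here tends to $\Ent(\beta)$, and the second tends to $0$ by dominated convergence.

$(iii)$ Couple and label $\nu$ and $M_\beta^N$ optimally, and let $Q$ be the intensity measure of the matched pairs. Its marginals are $\Lambda_\nu$ and $\bar s\m+N\beta$ for some $\bar s\le b$. Multiply $Q$ by $\rho(y)/(\bar s+N\rho(y))\le1/N$. The result is a plan with second marginal $\beta$, and we let $\alpha$ be its first marginal.

By Lemma~\ref{l:sigma}, $\nu$ is concentrated on $\{\sigma\in J_N\}$. Apply \eqref{e:gibbs}, after truncation, to the function equal to $f^\star$ on this set and to $-\infty$ elsewhere. This gives \eqref{e:low}, which forces $\alpha=\rho'\m$ for some density $\rho'$. Letting $f$ increase to $\log^+(N\rho'/b)$ gives the last assertion.
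\end{proof}

\begin{lem}\label{l:vol}
There is $C$ such that $\m B_R\le Ce^{CR^2}$ for all $R$.
\end{lem}
\begin{proof}
The argument is modelled on Sturm's volume estimate \cite{St}. Let $R$ be large and $N=\m B_R$. Constants do not depend on $R$. Let $\beta_0$ and $\beta_1$ be $\m$-uniform on $B_1$ and $B_R$, and put $M_i=M^N_{\beta_i}$. By Lemma~\ref{l:res},
\[
\Ent(M_0)\le N(\log N+C),\qquad\Ent(M_1)\le CN,\qquad\ell:=W(M_0,M_1)/\sqrt N\le2R .
\]
Let $\nu_t$ be the flow from $M_0$, with $t\le1$. Put $h=\Ent(\nu_t)/N$ and $w=W(\nu_t,M_0)/\sqrt N$. Testing \eqref{e:ievi} with $M_0$ gives $w^2\le C_1t(\log N+C-h)$.

The measure $\alpha$ of Lemma~\ref{l:res}$(iii)$, taken for $\beta_0$, satisfies $\alpha(B_2^c)\le w^2$. So \eqref{e:low} with $f=\one_{B_2}\log N$ gives $h\ge(1-w^2)\log N-C$. For $t=1/(2C_1\log N)$, these two inequalities yield
\[
w^2\le C/\log N,\qquad h\ge\log N-C .
\]
Now test \eqref{e:ievi} with $M_1$, and use the triangle inequality:
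\[
I_K(t)(h-C)\le\tfrac12\ell^2-\tfrac12e^{Kt}(\ell-w)_+^2\le\ell w+Ct\ell^2 .
\]
Dividing by $t$ gives $\log N\le C+CR\sqrt{\log N}+CR^2$, so $\log N\le CR^2$.
\end{proof}

Fix $A$ such that $\tilde\m=e^{-A\dd(o,\cdot)^2}\m$ is finite. Then $\Ent(\alpha)=\Ent(\alpha\mid\tilde\m)-A\int\dd(o,\cdot)^2d\alpha$ on $\mathscr P_2(X)$, and $\Ent$ is $W$-lower semicontinuous there. Choose $t_0>0$ such that $c_t=2e^{-Kt}I_K(t)\le1/(4A)$ for $t\le t_0$. For these $t$,
\[
\dd(x,y)^2-c_tA\,\dd(o,x)^2\ge\tfrac14\dd(o,x)^2-\dd(o,y)^2 .
\]
Hence, for $\beta\in\mathscr P_2(X)$, the functional $W(\cdot,\beta)^2+c_t\Ent$ is narrowly lower semicontinuous. Its sublevel sets are tight and have bounded second moments.

Call a pair $(\alpha,\alpha')$ in $\D(\Ent)\subset\mathscr P_2(X)$ a \emph{$t$-step} if
\begin{equation}\label{e:tstep}
e^{Kt}W(\alpha',\beta)^2-W(\alpha,\beta)^2\le2I_K(t)\big(\Ent(\beta)-\Ent(\alpha')\big)\qquad\text{for all }\beta\in\D(\Ent).
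\end{equation}

\begin{lem}\label{l:tstep}
For every $\alpha\in\D(\Ent)$ and $0<t\le t_0$, there is a $t$-step $(\alpha,\alpha')$.
\end{lem}
\begin{proof}
Let $\nu^N$ be the flow from $M_\alpha^N$ at time $t$. For $\beta\in\D(\Ent)$, let $\alpha_\beta^N$ be given by Lemma~\ref{l:res}$(iii)$ for $\nu^N$ and $\beta$. Test \eqref{e:ievi} with $M_\beta^N$ and divide by $N$. The terms $\log N-1$ cancel, so $\alpha^N_\beta$ satisfies \eqref{e:tstep} for this $\beta$, up to $o(1)$. In particular $(\alpha_\beta^N)_N$ is tight, with entropy bounded below. For $\beta=\alpha$, the same inequality then gives $W(\nu^N,M_\alpha^N)^2\le CN$.

A point of $\nu^N$ in $B_r$ is either matched to a point in $B_{r'}$ or costs at least $(r'-r)^2$. Therefore
\[
\Lambda_{\nu^N}(B_r)\le N+2\m B_{r'}+CN/(r'-r)^2,\qquad r'>r,
\]
and so $\limsup_N\Lambda_{\nu^N}(B_r)/N\le1$ for every $r$. The tight probabilities $\alpha_\beta^N$ and $\alpha_\alpha^N$ are both dominated by $\Lambda_{\nu^N}/N$. Hence their total variation distance tends to $0$.

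Let $\alpha'$ be a narrow subsequential limit of $\alpha_\alpha^N$. Along the same subsequence, $\alpha^N_\beta\to\alpha'$ for every $\beta$. Lower semicontinuity gives \eqref{e:tstep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EVI}, converse implication]
By Lemma~\ref{l:vol}, it remains to build an $\EVI_K$ flow on $X$ from each $\alpha_0\in\D(\Ent)$. We iterate steps, following the scheme of \cite[Ch.~4]{AGS08}.

Taking $\beta=\alpha$ in \eqref{e:tstep} gives
\begin{equation}\label{e:mono}
W(\alpha',\alpha)^2\le c_t\big(\Ent(\alpha)-\Ent(\alpha')\big).
\end{equation}
So steps do not increase the entropy. Since $I_K(t)+e^{Kt}I_K(t')=I_K(t+t')$, a $t$-step followed by a $t'$-step is a $(t+t')$-step.

For $\delta=2^{-n}t_0$, let $(\alpha^\delta_{k\delta})_{0\le k\le2^n}$ be a chain of $\delta$-steps from $\alpha_0$. By \eqref{e:mono} and the bound $\Ent\ge-C-2A\,W(\cdot,\alpha_0)^2$, the entropies of all these measures are uniformly bounded.

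For $\delta'<\delta$, both $x_k=\alpha^\delta_{k\delta}$ and $y_k=\alpha^{\delta'}_{k\delta}$ are chains of $\delta$-steps. Test the step $(y_k,y_{k+1})$ with $x_k$, and the step $(x_k,x_{k+1})$ with $y_{k+1}$. Multiply the second inequality by $e^{K\delta}$ and add:
\[
e^{2K\delta}W(x_{k+1},y_{k+1})^2-W(x_k,y_k)^2\le2I_K(\delta)\big(\Ent(x_k)-\Ent(x_{k+1})\big)+C\delta^2 .
\]
Summing with weights $e^{2Kk\delta}$ gives $W(x_k,y_k)^2\le C\delta$. So at dyadic multiples $t$ of $t_0$, the measures $\alpha_t^\delta$ converge in $\mathscr P_2(X)$ to some $\alpha_t$.

By lower semicontinuity, $(\alpha_s,\alpha_t)$ is a $(t-s)$-step for $s<t$. By \eqref{e:mono}, $W(\alpha_s,\alpha_t)^2\le C(t-s)$. The curve thus extends continuously to $[0,t_0]$ with the same step property. Since $t_0$ does not depend on $\alpha_0$, we can repeat the construction to reach all times. The resulting curve satisfies \eqref{e:ievi} between any two times, so it is an $\EVI_K$ flow.
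\end{proof}

\section{Applications}
\subsection{The conjecture of R\"ockner and Schied}
We recall the setting of \cite{RS}. Let $V$ be a smooth compactly supported vector field on $X$, and let $\psi_t$ be its flow acting on configurations. The class $\mathbb F$ consists of bounded functions $u$ that have a square-integrable gradient $\nabla u(\gamma)\in L^2(TX,\gamma)$ such that, for every $V$,
\[
\frac{u\circ\psi_t-u}t\longrightarrow\sum_{x\in\gamma}\langle\nabla u(\gamma)(x),V(x)\rangle
\]
in $L^2(\mu)$, and also in $L^2$ of the images of $\mu$ under the flow. The space $\mathcal F$ is the closure of $\mathbb F$, and $\GU(u)=\sum_{x\in\gamma}|\nabla u(\gamma)(x)|^2$.

Assumption~1.1 of \cite{RS} requires simple configurations, finite local second moments, and arbitrarily many points with positive probability. It also requires quasi-invariance under each flow, with densities bounded below locally in time, and an integration by parts formula in $L^2(\mu)$. It holds for Poisson measures with smooth positive intensity \cite[Ex.~1.2]{RS}. That example also allows an atom of $\lambda$ at $0$. This only affects the empty configuration, which is a component on its own.

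\begin{proof}[Proof of Theorem~\ref{T:RS}$(i)$]
The manifold is a metric diffusion space satisfying $\SL$. By Proposition~\ref{p:SL} and truncation, it suffices to prove the conclusion of Lemma~\ref{l:sec} for $u\in\mathbb F$. The proof of that lemma then extends it to bounded $u\in\mathcal F$.

Fix a relatively compact open set $B$ and $n\ge1$. Given $\gamma(B)=n$ and $\gamma|_{B^c}=\zeta$, the points in $B$ are independent and $\m$-uniform. Put $U(x)=u(\zeta+\sum_{i\le n}\delta_{x_i})$ on $B^n$. For $V$ supported in $B$ and a.e.\ $\zeta$, the distributional derivative of $U$ along $(V(x_1),\dots,V(x_n))$ is $\sum_i\langle\nabla u(x_i),V(x_i)\rangle$.

Countably many such fields span the tangent bundle of $B^n$ away from the diagonals. There $U$ is therefore Sobolev, with square-integrable gradient $(\nabla u(x_i))_i$. If $\dim X\ge2$, the diagonals have codimension at least two and are removable. If $\dim X=1$, the traces of $U$ on the two sides of a diagonal agree by symmetry. So $U\in W^{1,2}_{\rm loc}(B^n)$, and Fubini's theorem gives the claim.
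\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:RS}$(ii)$]
Put
\[
q(x)=\frac{\sin(x^2)}{4\sqrt{1+x^2}},\qquad\rho=1+q' .
\]
Then $q\in L^2(\R)$ and $|q'|\le5/8$. Let $\pi^0$ and $\pi^1$ be the Poisson measures with intensities $dx$ and $\rho\,dx$, and let $\mu=\frac12(\pi^0+\pi^1)$.

Fix a nonzero $\phi\in C_c^\infty(\R)$ with $0\le\phi\le1$. For integers $R$ put
\[
f_R=q'\,\phi(\cdot/R),\qquad b_R=\int f_R\,q'\,dx\sim\frac R8\int\phi\,dx,\qquad
\ell_R=\frac{f_R^\star-\int f_R\,dx}{b_R}.
\]
Under $\pi^i$, the variable $\ell_R$ has mean $i$. Bernstein's inequality gives $\pi^i(|\ell_R-i|>\delta)\le2e^{-c_\delta R}$ for large $R$. So $A=\{\lim_R\ell_R=1\}$ has $\pi^1A=1$ and $\pi^0A=0$.

The set $A$ is unaffected by moving finitely many points, so it is invariant under the flows. The densities and adjoint operators for $\mu$ are thus those of $\pi^1$ on $A$ and those of $\pi^0$ off $A$. Hence $\mu$ satisfies Assumption~1.1. Moreover, $u=\one_A\in\mathbb F$ with $\nabla u=0$.

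Let $F$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Then $F(\ell_R)\to u$ in $L^2(\mu)$. Since $|f_R'|\le CR$,
\[
\EU(F(\ell_R))\le Cb_R^{-2}\,\big\|(f_R'^2)^\star\big\|_{L^2(\mu)}\,\mu\big(\tfrac14\le\ell_R\le\tfrac34\big)^{1/2}\le CR\,e^{-cR}\to0 .
\]
So $u$ lies in the closure of the smooth cylinder functions.

Choose $r_j\to\infty$ with $q(r_j)=0$, and let $S_j(x)=x+q(x)\one_{\{|x|>r_j\}}$. This map sends $\rho\,dx$ to the measure with density $\rho$ on $[-r_j,r_j]$ and density $1$ elsewhere. So it sends $\pi^1$ to a measure equivalent to $\pi^0$.

Let $\tilde u$ be any $\mu$-version of $u$. For $\pi^1$-a.e.\ $\gamma$ we have $\tilde u(\gamma)=1$ and $\tilde u(S_j\gamma)=0$ for all $j$. On the other hand, since $q\in L^2(\rho\,dx)$,
\[
\dU(\gamma,S_j\gamma)^2\le\sum_{x\in\gamma,\ |x|>r_j}q(x)^2\longrightarrow0\qquad\pi^1\text{-a.e.}
\]
Hence $\tilde u$ is not $\dU$-continuous.
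\end{proof}

\subsection{Intrinsic distance and regularization}
\begin{proof}[Proof of Corollary~\ref{C:app}]
$(i)$ We use the proof of Proposition~\ref{p:SL} for one $s\in S$. If $u$ is vaguely continuous, each $V_n$ is continuous and so equals its Lipschitz version. Hence $u_k^s=R_ku$ everywhere. The operator $R_k$ does not change the configuration in $B_k$, so $R_ku\to u$ pointwise. Thus $u$ is $1$-Lipschitz.

$(ii)$ Take $h_tu$ on $\Theta_t$ and $0$ elsewhere. The bound follows from Lemma~\ref{l:lh} and Pinsker's inequality.

$(iii)$ By Theorems~\ref{T:BE} and~\ref{T:SL}, the two conditions hold on $\U$ if and only if they hold on $X$. On an infinitesimally Hilbertian space with Gaussian volume growth, they characterize $\RCD(K,\infty)$ by \cite{AGS15}. The growth assumption is redundant by the recent preprint \cite[Thm.~1.4]{Pi}, which is used only here.
\end{proof}

\end{document}
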